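# A short proof of global existence and decay for the compressible Navier–Stokes–Vlasov–Fokker–Planck system with density-dependent friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Mu and Wang proved that small $H^4$ perturbations of equilibrium give global solutions of this system, with algebraic decay in $\mathbb R^3$ and exponential decay on $\mathbb T^3$. We give a short, self-contained proof of their theorems under slightly weaker hypotheses. Existence and decay follow from one linear inequality and one product estimate. No local existence theory is needed, and velocity derivatives are recovered afterwards by a single linear estimate.

## 1. Introduction

Let $\Omega=\mathbb R^3$ or $\mathbb T^3$. The operators $\nabla,\operatorname{div},\Delta,\partial^\alpha$ act on $x\in\Omega$ unless they carry the subscript $v\in\mathbb R^3$. We study

$$
\begin{aligned}
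&F_t+v\cdot\nabla F=n\operatorname{div}_v\big((v-u)F+\nabla_vF\big),\\
&n_t+\operatorname{div}(nu)=0,\\
&(nu)_t+\operatorname{div}(nu\otimes u)-\Delta u+\nabla p(n)=n\int (v-u)F\,dv .
\end{aligned}\tag{1}
$$

The pressure $p$ is smooth on $(0,\infty)$ and $\kappa:=p'(1)>0$. This includes $p=c_0n^\gamma$ with $c_0>0$, $\gamma\ge1$. Put

$$
M=(2\pi)^{-3/2}e^{-|v|^2/2},\quad \mu=\sqrt M,\quad F=M+\mu f,\quad n=1+\rho,\quad U=(\rho,u,f),
$$

$$
\langle g\rangle=\int g\mu\,dv,\qquad a=\langle f\rangle,\qquad b=\langle vf\rangle .
$$

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2_x$ or $L^2_{x,v}$, and $\|\cdot\|_\infty$ for the norm of $L^\infty_x$ or $L^\infty_xL^2_v$. The norm

$$\|g\|_s^2=\sum_{|\alpha|\le s}\|\partial^\alpha g\|^2,$$

with inner product $(\cdot,\cdot)_s$, contains **only $x$-derivatives**. The solution space, which also counts $v$-derivatives, is

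$$X=H^4(\Omega)\times H^4(\Omega)^3\times H^4(\Omega\times\mathbb R^3).$$

On the torus we impose

$$
\int\rho\,dx=0,\qquad \int a\,dx=0,\qquad \int(b+nu)\,dx=0. \tag{2}
$$

**Theorem.** *There are $\varepsilon_0,\lambda,C>0$ with the following property. Let $U_0\in X$ satisfy $F_0\ge0$ and $\varepsilon:=\|U_0\|_4\le\varepsilon_0$, and also (2) if $\Omega=\mathbb T^3$. Then (1) has a unique solution $U\in C([0,\infty);X)$ with $U(0)=U_0$. It satisfies $n\ge\frac12$, $F\ge0$ and*

$$\sup_{t\ge0}\|U(t)\|_X\le C\|U_0\|_X. \tag{3}$$

*If $\Omega=\mathbb R^3$, then*

$$
\|\rho\|_\infty^2+\|u\|_\infty^2+\sum_{|\alpha|+|\beta|\le1}\|\partial^\alpha\partial_v^\beta f\|_\infty^2\le C\|U_0\|_X^2(1+t)^{-1/2}, \tag{4}
$$

$$\|U\|_\infty^2+\|\nabla U\|_3^2\le C\varepsilon^2(1+t)^{-1}. \tag{5}$$

*If $\Omega=\mathbb T^3$, then*

$$\|U(t)\|_X\le Ce^{-\lambda t}\|U_0\|_X. \tag{6}$$

### Previous results

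Li, Mu and Wang [1, Theorems 1.1 and 1.2] proved the theorem, without (5), for small $\|U_0\|_X$. For (4) they also assumed $\partial_tU(0)\in H^3\times H^3\times H^3_{x,v}$. Their proof consists of a local existence theorem, five a priori propositions built on a macro–micro decomposition, and five more for the time-differentiated system.

Li, Ni and Wu [2] lowered the regularity to $H^2$. They obtained optimal whole-space rates for data that are also in $L^1_x$, and exponential decay on the torus. Li, Ni and Wang [3] obtained $H^3$ estimates uniform in the viscosity, and optimal rates for data in $L^q_x$ with $1\le q<6/5$. Both papers use the macro–micro decomposition and mixed space–velocity energy estimates. Their whole-space decay theorems need integrability that (4) does not assume. For density-independent friction, Li and Shou [4] work in critical Besov spaces. Ni [5] studies pointwise decay for the incompressible inviscid model.

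### What is new

The contribution is the proof. It differs from the earlier ones in four ways.

1. **One flux.** The Fokker–Planck term, including $\rho$ times the linearized operator, and the drag force are written through the same flux. Their nonlinear parts then need only a product estimate. We use no evolution equation for second moments or for a microscopic part.
2. **Decay from the same inequality.** One linear inequality, summed over $0\le|\alpha|\le3$, gives the global bound. Summed over $1\le|\alpha|\le3$, it gives the decay. There is no time-differentiated system and no analysis of the linearized semigroup.
3. **No local theory.** The energy and the conserved quantities are unaffected by Fourier–Hermite truncation. The global solution is a limit of solutions of ordinary differential equations.
4. **Velocity derivatives last.** They play no part in the nonlinear argument. One estimate recovers all of them, without induction on their order.

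As by-products, the hypothesis of [1] on $\partial_tU(0)$ disappears, the $v$-derivatives of $f_0$ need not be small, and (5) doubles the exponent in (4) for every term except $\nabla_vf$. We do not reprove the low-regularity, inviscid or $L^q$ results of [2, 3].

Several ingredients are known. The combined dissipation $\|W\|^2$ below appears for the incompressible model in Goudon, He, Moussa and Zhang [6]. The two cross terms in the energy are standard [7, 8], and the constant weight $p'(1)$ is used in [2]. The time-weighted Gronwall argument is in the spirit of Deckelnick [9]; in [1] such an argument is applied to $\partial_tU$. Fourier truncation is Friedrichs' method, and Hermite truncation for Fokker–Planck equations is studied, for example, in [10]. Lemma 3(a) is a variant of a lemma of Degond [11]. We use only textbook results without proof.

In Sections 2–5, $c$, $C$ and the constants in $\lesssim$ and $\sim$ depend only on $p$ and $\Omega$.

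## 2. The equations in terms of the flux

Let $A=\nabla_v+v/2$ and $A^*=-\nabla_v+v/2$. Then

$$A\mu=0,\qquad A^*\mu=v\mu,\qquad A_j(v_i\mu)=\delta_{ij}\mu .$$

In particular $b=\langle Af\rangle$. Let $V$ be the space with norm $\|g\|_V^2=\|g\|^2+\|Ag\|^2$. If $g=\sum_k g_k$ is the expansion in Hermite functions of $v$, grouped by degree $k$, then $\|Ag\|^2=\sum_k k\|g_k\|^2$. This and an integration by parts give

$$
\|g-\langle g\rangle\mu\|\le\|Ag\|,\qquad \|\nabla_vg\|^2+\tfrac14\|vg\|^2=\|Ag\|^2+\tfrac32\|g\|^2. \tag{7}
$$

Define the flux $J$ and its linear part $W$ by

$$W=Af-u\mu,\qquad J=W-uf .$$

Then $(v-u)F+\nabla_vF=\mu J$ and $\operatorname{div}_v(\mu J)=-\mu A^*\!\cdot J$. So (1) reads $U_t=\mathcal N(U)$, where

$$
\mathcal N(U)=\Big(-\operatorname{div}(nu),\ \ -u\cdot\nabla u-\frac{p'(n)}n\nabla\rho+\frac{\Delta u}n+\langle J\rangle,\ \ -v\cdot\nabla f-A^*\!\cdot(nJ)\Big).
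$$

Separating the linear terms, $\dot U=\mathcal N(U)$ becomes

$$
\begin{aligned}
\dot\rho&=-\operatorname{div}u+Q,\\
\dot u&=-\kappa\nabla\rho+\Delta u+\langle W+R\rangle+S,\\
\dot f&=-v\cdot\nabla f-A^*\!\cdot(W+R),
\end{aligned}\tag{8}
$$

with

$$
\begin{aligned}
Q&=-u\cdot\nabla\rho-\rho\operatorname{div}u,\qquad R=\rho W-nuf,\\
S&=-u\cdot\nabla u-\Big(\frac{p'(n)}n-\kappa\Big)\nabla\rho-\frac\rho n\Delta u-\rho\langle W\rangle+\rho ua .
\end{aligned}\tag{9}
$$

**Products.** We use the Sobolev inequality $\|g\|_\infty\lesssim\|g\|_2$ and, for $g\in H^2(\mathbb R^3)$, the inequality $\|g\|_\infty\lesssim\|\nabla g\|_1$. Both hold for $L^2_v$-valued functions. Set

$$|g|_*=\|g\|_\infty+\|\nabla g\|_3 .$$

If at most one of $g,h$ depends on $v$, then

$$
\|gh\|_s\lesssim|g|_*\|h\|_s\quad(0\le s\le4),\qquad |gh|_*\lesssim|g|_*|h|_* . \tag{10}
$$

Indeed, consider $\partial^\beta g\,\partial^\gamma h$ with $|\beta|+|\gamma|\le s$. If $|\beta|\le2$, put the first factor in $L^\infty_x$. Otherwise $|\gamma|\le s-3$, and we put the second factor in $L^\infty_x$. This proves the first inequality. Applying it to $g\nabla h+h\nabla g$ proves the second.

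Similarly, if $\varphi$ is smooth on $[-\frac12,\frac12]$, $\varphi(0)=0$ and $|\rho|_*\le\frac12$, then $|\varphi(\rho)|_*\lesssim|\rho|_*$. This holds because each term of the chain rule contains at most one derivative of $\rho$ of order above two.

## 3. The energy inequality

Call a function *regular* if all its $x$-derivatives, of every order $\ge0$, are in $L^2$ and, when it depends on $v$, it is a finite Hermite sum. In this section $U$ is a fixed regular triple. A dot over a functional denotes its derivative at $U$ in the direction $\dot U$. Define

$$
\begin{aligned}
E(U)&=\kappa\|\rho\|_1^2+\|u\|_1^2+\|f\|_1^2+2\theta\big\{(u,\nabla\rho)+(b,\nabla a)\big\},\\
D(U)&=\|W\|_1^2+\|\nabla u\|_1^2+\|\nabla\rho\|^2+\|\nabla f\|^2 .
\end{aligned}
$$

**Lemma 1.** *For a small fixed $\theta>0$ we have $E(U)\sim\|U\|_1^2$. If $\dot U$ is given by (8) with arbitrary regular $Q,R,S$, then*

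$$
\dot E+cD\le C\big(\|Q\|^2+\|R\|_1^2+\|S\|^2\big)+2\kappa(Q,\rho)_1+2(S,u).
$$

*Proof.* The equivalence is clear. Put

$$B=\|W\|_1^2+\|\nabla u\|_1^2,\qquad \Sigma=\|Q\|^2+\|R\|_1^2+\|S\|^2.$$

Pair (8) with $(\kappa\rho,u,f)$. The pressure terms cancel and the transport term vanishes. The two flux terms add up to $(W+R,u\mu-Af)$. Hence

$$
\kappa(\dot\rho,\rho)+(\dot u,u)+(\dot f,f)=-\|\nabla u\|^2-(W+R,W)+\kappa(Q,\rho)+(S,u).
$$

Add the same identity for the first derivatives of $U$, and use $(\nabla S,\nabla u)=-(S,\Delta u)$. By Young's inequality, the first three terms of $E$ contribute to $\dot E$ at most

$$-B+\Sigma+2\kappa(Q,\rho)_1+2(S,u).$$

Next let $g=f-a\mu$, so that $b=\langle vg\rangle$. By (7),

$$\|\nabla b\|\lesssim\|\nabla g\|\le\|\nabla Af\|\le\|\nabla W\|+\|\nabla u\|\lesssim B^{1/2}.$$

Taking moments of the last equation in (8) gives

$$
\dot a=-\operatorname{div}b,\qquad \dot b=-\nabla a-\operatorname{div}\langle v\otimes v\,g\rangle-\langle W+R\rangle .
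$$

Thus $\dot u+\kappa\nabla\rho$, $\dot b+\nabla a$, $\dot\rho$ and $\dot a$ all have squared norm $\lesssim B+\Sigma$. The derivative of the braces in $E$ is therefore

$$
(\dot u,\nabla\rho)+(\dot b,\nabla a)-(\operatorname{div}u,\dot\rho)-(\operatorname{div}b,\dot a)\le-\tfrac\kappa2\|\nabla\rho\|^2-\tfrac12\|\nabla a\|^2+C(B+\Sigma).
$$

Take $\theta$ small, and note that $\|\nabla f\|^2=\|\nabla a\|^2+\|\nabla g\|^2\le\|\nabla a\|^2+CB$. ∎

For $k=0,1$ let

$$E_k=\sum_{k\le|\alpha|\le3}E(\partial^\alpha U),\qquad D_k=\sum_{k\le|\alpha|\le3}D(\partial^\alpha U).$$

Directly from the definitions,

$$
E_0\sim\|U\|_4^2,\quad E_1\sim\|\nabla U\|_3^2,\quad E_1+\|W\|_4^2+\|\nabla u\|_4^2\lesssim D_0,\quad \|\nabla^2U\|_2^2\lesssim D_1 . \tag{11}
$$

**Proposition 2.** *There is $\delta>0$ with the following property. Let $U$ be regular with $\|U\|_4\le\delta$, and assume (2) if $\Omega=\mathbb T^3$. Then $|\rho|\le\frac12$ and, for $\dot U=\mathcal N(U)$,*

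$$\dot E_0+cD_0\le0 .$$

*Moreover, $\dot E_1\le CD_0E_1$ on $\mathbb R^3$, and $E_0\le CD_0$ on $\mathbb T^3$.*

*Proof.* Write $y=|U|_*$ and $d=D_0^{1/2}$. We have $y\lesssim\delta$, and we take $\delta\le1$ so small that $y\le\frac12$. The constants below do not depend on $\delta$.

*Step 1: $y\lesssim d$.* On $\mathbb R^3$, Sobolev's inequality gives $y^2\lesssim E_1\lesssim D_0$.

On $\mathbb T^3$, Poincaré's inequality and (2) give $\|\rho\|+\|a\|\lesssim d$. Since $\langle W\rangle=b-u$, (2) also gives

$$2\int u\,dx=-\int\big(\langle W\rangle+\rho u\big)\,dx=O(d).$$

Hence $\|u\|\lesssim d$. By (7), $\|f\|\le\|a\|+\|W\|+\|u\|\lesssim d$. So $y^2\lesssim E_0\lesssim D_0$.

*Step 2: the nonlinear terms.* Apart from $nuf$ and $\rho ua$, every term in (9) is a product $gh$ with

$$|g|_*\lesssim y,\qquad \|g\|\lesssim\delta,\qquad \|h\|_3\lesssim d .$$

For $h=W$ we even have $\|h\|_4\lesssim d$. By (10), the two remaining terms satisfy

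$$|nuf|_*+\|\rho ua\|_3\lesssim y^2,\qquad \|nuf\|+\|\rho ua\|_{L^1}\lesssim\delta y .$$

Hence (10), the Cauchy–Schwarz inequality and Step 1 yield

$$
\|Q\|_3+\|S\|_3+\|\nabla R\|_3\lesssim yd,\qquad \|Q\|_{L^1}+\|S\|_{L^1}+\|R\|\lesssim\delta d . \tag{12}
$$

We also have

$$\|\partial^\alpha Q+u\cdot\nabla\partial^\alpha\rho\|\lesssim yd\qquad(|\alpha|\le4). \tag{13}$$

Indeed, $\|\rho\operatorname{div}u\|_4\lesssim yd$ by (10). The other terms have the form $\partial^\beta u\,\partial^\gamma\rho$ with $|\beta|,|\gamma|\ge1$ and $|\beta|+|\gamma|\le5$. One factor has order at most two, so the product has norm $\lesssim y^2$.

*Step 3: summation.* The linear part of (8) commutes with $\partial^\alpha$. Apply Lemma 1 to $\partial^\alpha U$ and sum over $k\le|\alpha|\le3$. By (12), the squared terms on the right are $O(y^2d^2)$ if $k=1$, and $O(\delta^2d^2)$ if $k=0$. It remains to bound

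$$(\partial^\alpha Q,\partial^\alpha\rho)\quad(k\le|\alpha|\le4),\qquad(\partial^\alpha S,\partial^\alpha u)\quad(k\le|\alpha|\le3).$$

- If $\alpha=0$, the $L^1$ bounds in (12) give $O(\delta d\,y)$. This case occurs only for $k=0$.
- If $1\le|\alpha|\le3$, move one derivative to the second factor. Then (11) and (12) give $O(yd\,D_1^{1/2})$.
- If $|\alpha|=4$, use (13) and $2(u\cdot\nabla\partial^\alpha\rho,\partial^\alpha\rho)=-\int\operatorname{div}u\,|\partial^\alpha\rho|^2dx$. This again gives $O(yd\,D_1^{1/2})$.

Consequently

$$\dot E_0+cD_0\le C\delta D_0,\qquad \dot E_1+cD_1\le Cy^2D_0+Cy\,D_0^{1/2}D_1^{1/2}.$$

Take $\delta$ small in the first inequality. In the second, use Young's inequality and the bound $y^2\lesssim E_1$, valid on $\mathbb R^3$. ∎

## 4. Construction of a global decaying solution

**Truncation.** For $N\ge1$, let $\Pi_N$ be the $L^2$-orthogonal projection that keeps the spatial frequencies $|\xi|\le N$ and, in $f$, the Hermite degrees $\le N$. Its range $H_N$ is a Hilbert space of regular triples. Derivatives and multiplication by $v$ are bounded on $H_N$, so $\Pi_N\mathcal N$ is Lipschitz on $\{U\in H_N:\|U\|_4\le\delta\}$. We solve the ordinary differential equation

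$$\partial_tU_N=\Pi_N\mathcal N(U_N),\qquad U_N(0)=\Pi_NU_0 .$$

On the torus we add to $u_N(0)$ the constant vector that restores the last condition in (2). This vector tends to zero. In both cases $\|U_N(0)-U_0\|_4\to0$, and we take $N$ so large that $\|U_N(0)\|_4\le2\varepsilon$.

If the $L^2$-gradient of a functional at $U\in H_N$ lies in $H_N$, then its derivatives in the directions $\Pi_N\mathcal N(U)$ and $\mathcal N(U)$ coincide. This applies to $E_0$ and $E_1$: they are quadratic with constant coefficients, and $a,b$ involve only Hermite degrees $0$ and $1$.

On the torus it also applies to the functionals in (2), whose gradients are

$$(1,0,0),\qquad(0,0,\mu),\qquad(u_i,\,ne_i,\,v_i\mu).$$

For $\dot U=\mathcal N(U)$, the functions $\dot\rho$, $\dot a$ and

$$\dot b+n\dot u+\dot\rho u=-\operatorname{div}\big(\langle v\otimes v\,f\rangle+nu\otimes u\big)-\nabla p(n)+\Delta u$$

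have mean zero. So the truncated flow preserves (2) exactly.

**Uniform bounds.** Proposition 2 therefore applies along the truncated flow as long as $\|U_N\|_4\le\delta$. It shows that $E_0$ decreases, so $\|U_N\|_4\le C\varepsilon\le\delta/2$ if $\varepsilon_0$ is small. Thus $U_N$ is global and $\int_0^\infty D_0\,dt\lesssim\varepsilon^2$. In particular, dropping the index $N$,

$$
\sup_{t\ge0}\|U\|_4^2+\int_0^\infty\big(\|W\|_4^2+\|\nabla u\|_4^2\big)\,dt\lesssim\varepsilon^2 . \tag{14}
$$

On $\mathbb T^3$ we have $E_0'\le-cE_0$. On $\mathbb R^3$ the function $Y=(1+t)E_1$ satisfies

$$Y'\le E_1+CD_0Y\le CD_0(1+Y),$$

so $Y\lesssim\varepsilon^2$ by Gronwall's lemma. Hence, for some $\lambda\in(0,\frac14)$,

$$
\|\nabla U\|_3^2\lesssim\frac{\varepsilon^2}{1+t}\quad\text{on }\mathbb R^3,\qquad \|U\|_4\lesssim\varepsilon e^{-\lambda t}\quad\text{on }\mathbb T^3 . \tag{15}
$$

**The limit.** A subsequence of $U_N$ converges weakly-* in $L^\infty_tL^2$ to some $U$. The limit inherits (14), (15) and $|\rho|\le\frac12$, for almost every $t$.

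The pair $(\rho_N,u_N)$ is bounded in $H^4$. By the equations, its time derivative is bounded in $H^2\subset L^\infty$. By the Arzelà–Ascoli theorem we may assume that it converges locally uniformly in $(t,x)$.

Each term of $\mathcal N(U)$ is a smooth function of $(\rho,u)$ times an expression linear in $U$, possibly with $A^*$ or $v$ applied to the product. By (14), these linear expressions converge weakly in $L^2(0,T;L^2)$ for every $T$. Therefore $\mathcal N(U_N)\to\mathcal N(U)$ in distributions.

Finally, $\mathcal N(U_N)$ is bounded in $L^2(0,T;L^2\times L^2\times V')$ by (7) and (14). For every test function $\phi$ we have $\Pi_N\phi\to\phi$ in $L^2(0,T;L^2\times L^2\times V)$. So the projection disappears in the limit. Allowing $\phi(0)\ne0$, we obtain $U_t=\mathcal N(U)$ and $U(0)=U_0$ in the weak sense.

## 5. Continuity in time and velocity derivatives

We use two classical facts.

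- *The Lions–Magenes lemma* [12, Ch. III, Lemma 1.2]. Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a Hilbert triple. If $z\in L^2(0,T;\mathcal V)$ and $z_t\in L^2(0,T;\mathcal V')$, then $z\in C([0,T];\mathcal H)$ and $\frac d{dt}\|z\|_{\mathcal H}^2=2(z_t,z)$.
- *Friedrichs' lemma* [13]. Let $u\in W^{1,\infty}$, $z\in L^2$, and let $\chi_j$ be standard mollifiers. Then $u\cdot\nabla(\chi_j*z)-\chi_j*(u\cdot\nabla z)$ has norm $\lesssim\|\nabla u\|_\infty\|z\|$ and tends to $0$ in $L^2$.

**Lemma 3.**

*(a) If $z\in L^2(0,T;V)$ and $h:=z_t+v\cdot\nabla z\in L^2(0,T;V')$, then $z\in C([0,T];L^2_{x,v})$ and $\frac d{dt}\|z\|^2=2(h,z)$.*

*(b) If $u\in L^\infty(0,T;W^{1,\infty})$, and both $z$ and $z_t+u\cdot\nabla z$ lie in $L^2(0,T;L^2_x)$, then $z\in C([0,T];L^2_x)$.*

*Proof.* Let $z_j=\chi_j*z$, with convolution in $x$.

(a) Mollification commutes with $\partial_t+v\cdot\nabla$, and $v\cdot\nabla z_j\in L^2(0,T;L^2)$ by (7). The Lions–Magenes lemma and the antisymmetry of $v\cdot\nabla$ give the conclusion for $z_j$ and for $z_j-z_k$. Hence $\|z_j-z_k\|^2\to0$ in $W^{1,1}(0,T)$, and so uniformly. Let $j\to\infty$.

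(b) By Friedrichs' lemma, $(\partial_t+u\cdot\nabla)z_j$ converges in $L^2(0,T;L^2)$. Since $\operatorname{div}u$ is bounded, the energy identity again gives $\|z_j-z_k\|^2\to0$ in $W^{1,1}(0,T)$. ∎

**The fluid variables.** By (10) and (14), $u\in L^2(0,T;H^5)$ and $u_t\in L^2(0,T;H^3)$. So $u\in C([0,T];H^4)$ by the Lions–Magenes lemma. The Leibniz estimate (13) shows that $(\partial_t+u\cdot\nabla)\partial^\alpha\rho\in L^2(0,T;L^2)$ for $|\alpha|\le4$. So $\rho\in C([0,T];H^4)$ by Lemma 3(b).

**The kinetic variable.** Let $(\xi,\zeta)$ be dual to $(x,v)$. For $0<\eta\le1$ and $0\le\sigma\le1$, let $\Lambda$ be the Fourier multiplier with symbol

$$w=(1+|\xi|^2+m^2)^2,\qquad m=\frac{\eta|\zeta|}{\sqrt{1+\sigma|\zeta|^2}} .$$

For fixed $\sigma>0$, the norm $\|\Lambda g\|$ is equivalent to $\|g\|_4$. As $\sigma\downarrow0$ it increases to $\|(1-\Delta-\eta^2\Delta_v)^2g\|$, which is a norm on $H^4_{x,v}$. The following three bounds are uniform in $\eta$ and $\sigma$.

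**(i)** We have $\|\Lambda g\|\sim\|g\|_4+\|m(D_v)^4g\|$. By (10), for $\phi=\phi(x)$,

$$\|\Lambda(\phi g)\|\lesssim|\phi|_*\|\Lambda g\|,\qquad\|\Lambda(\phi\mu)\|\lesssim\|\phi\|_4 .$$

**(ii)** Since $|\nabla_\zeta m^2|\le2m$, we have $(1+|\xi|)|\nabla_\zeta w|\lesssim w$. The commutator $K=\Lambda v-v\Lambda$ has symbol $-i\nabla_\zeta w$, so

$$\|Kg\|+\|K\cdot\nabla g\|\lesssim\|\Lambda g\| .$$

**(iii)** Since $m^4\le\eta|\zeta|w$, we have $w\le2(1+|\xi|^2)^2+2\eta|\zeta|w$. By (7),

$$\|\Lambda g\|\lesssim\|g\|_4+\eta\|\Lambda g\|_V .$$

Put $z=\Lambda f$. Then $Az=\Lambda Af-\frac12Kf$, and

$$
z_t+v\cdot\nabla z=-A^*\!\cdot\Lambda(nJ)-\tfrac12K\cdot(nJ)-K\cdot\nabla f . \tag{16}
$$

Since $nJ=Af+\rho Af-nuf-nu\mu$, the bounds (i), (ii) and (14) give

$$
\|\Lambda(nJ)-Az\|\lesssim\varepsilon\|Az\|+\|z\|+\|u\|_4 . \tag{17}
$$

Thus Lemma 3(a) applies to (16) whenever $\Lambda f$ and $\Lambda Af$ lie in $L^2(0,T;L^2)$. For $\sigma>0$ this holds by (14), because $Af=W+u\mu$. We obtain

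$$
\tfrac12\tfrac d{dt}\|z\|^2\le-(\Lambda(nJ),Az)+C\big(\|\Lambda(nJ)\|+\|z\|\big)\|z\| .
$$

For small $\varepsilon_0$, (17), Young's inequality and then (iii) give

$$
\tfrac d{dt}\|z\|^2+\|z\|_V^2\le C\|z\|^2+C\|u\|_4^2\le C\eta^2\|z\|_V^2+C\|U\|_4^2 .
$$

Fix $\eta$ so that $C\eta^2\le\frac12$. Then, uniformly in $\sigma>0$,

$$\tfrac d{dt}\|z\|^2+\tfrac12\|z\|_V^2\le C\|U\|_4^2 .$$

Integrate in time, use $\|\Lambda Af\|\lesssim\|z\|_V$, and let $\sigma\downarrow0$. By monotone convergence, $Af\in L^2(0,T;H^4_{x,v})$ and

$$
\|f(t)\|_{H^4_{x,v}}^2\lesssim e^{-t/2}\|f_0\|_{H^4_{x,v}}^2+\int_0^te^{-(t-s)/2}\|U(s)\|_4^2\,ds . \tag{18}
$$

Lemma 3(a) now applies to (16) with $\sigma=0$, and gives $f\in C([0,T];H^4_{x,v})$. Hence $U\in C([0,\infty);X)$, and (14), (15) hold for every $t$.

**Proof of (3)–(6).** Inserting (14) into (18) gives (3). On the torus, inserting (15) into (18) gives (6), since $2\lambda<\frac12$.

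On $\mathbb R^3$, (15) and Sobolev's inequality give (5). They also give $\|\nabla f\|_\infty^2\lesssim\varepsilon^2(1+t)^{-1}$. The only remaining term in (4) is $\nabla_vf$. Integrating by parts in $v$ at each $x$, we find

$$
\|\nabla_vf\|_\infty^2\le\|f\|_\infty\|\Delta_vf\|_\infty\lesssim\|f\|_\infty\|f\|_{H^4_{x,v}}\lesssim\|U_0\|_X^2(1+t)^{-1/2}.
$$

This proves (4).

## 6. Positivity and uniqueness

Let $U\in C([0,T];X)$ be any solution with datum $U_0$. Integrating the continuity equation along the flow of the Lipschitz field $u$ shows that $\inf n>0$. In this section constants may depend on $T$ and on the solutions considered.

Put $\omega=(1+|v|^2)^3$ and

$$\mathcal PG=-v\cdot\nabla G+n\operatorname{div}_v\big((v-u)G+\nabla_vG\big),$$

so that $F_t=\mathcal PF$. Because $F-M=\mu f$ carries a Gaussian factor, the equation gives $\sqrt\omega\,(F-M)\in C^1([0,T];L^2)$.

Call $G$ *admissible* if its product with every polynomial in $v$ lies in $H^1_{x,v}$. For such $G$, integration by parts gives

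$$
\begin{aligned}
(\mathcal PG,\omega G)&=-\iint n\omega|\nabla_vG|^2+\frac12\iint n\big(3\omega-(v-u)\cdot\nabla_v\omega+\Delta_v\omega\big)G^2\\
&\le C\|\sqrt\omega\,G\|^2,
\end{aligned}\tag{19}
$$

where $\operatorname{div}_v$ on the left is understood weakly.

**Positivity.** Let $G=\min(F,0)$. On $\{F<0\}$ we have $M\le\mu|f|$, so $G$ is admissible. The function $G$ and its gradient agree with $F$ and its gradient on this set, and vanish almost everywhere outside it. Hence

$$\tfrac12\tfrac d{dt}\|\sqrt\omega\,G\|^2=(\mathcal PF,\omega G)=(\mathcal PG,\omega G)\le C\|\sqrt\omega\,G\|^2 .$$

Since $G(0)=0$, we get $F\ge0$.

**Uniqueness.** Let $\tilde U\in C([0,T];X)$ be a second solution with the same datum. Put $G=F-\tilde F$, $r=n-\tilde n$ and $q=u-\tilde u$. Let $h$ be a primitive of $p'(n)/n$. Then

$$
\begin{aligned}
G_t-\mathcal PG&=r\operatorname{div}_v(\mu\tilde J)-nq\cdot\nabla_v\tilde F,\\
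r_t+u\cdot\nabla r&=-r\operatorname{div}u-\operatorname{div}(\tilde nq),\\
q_t-\frac{\Delta q}n+\nabla\big(h(n)-h(\tilde n)\big)&=-u\cdot\nabla q-q\cdot\nabla\tilde u-\frac{r\,\Delta\tilde u}{n\tilde n}+\int(v-u)G\,dv-(1+\tilde a)q .
\end{aligned}
$$

Let $Z^2=\|\sqrt\omega\,G\|^2+\|r\|^2+\|q\|^2$. Since $H^4_{x,v}\subset L^\infty_xH^2_v$, the functions $\sqrt\omega\operatorname{div}_v(\mu\tilde J)$ and $\sqrt\omega\,\nabla_v\tilde F$ are bounded in $L^\infty_xL^2_v$. Also $\Delta\tilde u\in H^2\subset L^\infty$ and $\int(1+|v|^2)\,\omega^{-1}dv<\infty$. So the three right-hand sides, the first multiplied by $\sqrt\omega$, have $L^2$ norm at most $C(Z+\|\nabla q\|)$.

Pair the equations with $\omega G$, $r$ and $q$. Use (19) for the admissible function $G=\mu(f-\tilde f)$, and integrate by parts on the left of the last two equations. Since $\nabla n$ is bounded and $|h(n)-h(\tilde n)|\le C|r|$, we obtain

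$$\tfrac12\tfrac d{dt}Z^2+\int\frac{|\nabla q|^2}n\,dx\le CZ\big(Z+\|\nabla q\|\big).$$

Young's inequality and Gronwall's lemma give $Z\equiv0$. This completes the proof of the theorem. ∎
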